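# Exact ladder of matrix factorizations for atoms and molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonrelativistic Coulomb Hamiltonian, for any number of particles and in any symmetry term, generates an infinite ladder of first-order hyperradial factorizations whose constants are numbers. These numbers give all exact energies below the continuum, and each step removes one such level. The hyperspherical basis is not truncated. The operators proposed by Frolov in 2017 contain the first two terms of the exact superpotentials. The remainder is a bounded operator, analytic in the hyperradius and given by an explicit recursion. We derive a quantization rule, the wave functions and the convergence of finite-matrix approximations. We also prove that the closed energy formula proposed earlier fails for every atom with two or more electrons.

PACS numbers: 03.65.Fd, 03.65.Ge, 31.15.xj

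## I. Introduction

This paper extends the factorization method, which yields the hydrogen spectrum step by step [1], to all atoms, ions and molecules. The goal is a ladder of first-order operators that reproduces the discrete spectrum of the full Hamiltonian exactly.

Frolov [2, 3] factorized many-electron Hamiltonians in hyperspherical coordinates, using superpotentials $\beta_n/r+\alpha_n$ with constant matrices $\beta_n$ and $\alpha_n$. From this he inferred a Bohr-type formula for all levels of a term. His operator identities are correct, but their factorization constants are matrices, and the energy formula does not follow. We keep both of his terms and find the correction that turns the constants into numbers.

Ladders with numerical constants are classical for one channel [4] and are known for finitely many coupled channels [5–8]. The closest antecedent of our construction is the removal of successive levels by a matrix Riccati equation, due to Benguria and Loss [7] and adapted to the half-line in [8]. Power series for finite hyperspherical systems were developed by Mandelzweig [9]. Multidimensional supersymmetry [10] treats the untruncated problem, but its partner Hamiltonians act on vector fields. The connection between radial factorization and the Dirichlet-to-Neumann map is also known [11].

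An actual atom has infinitely many channels and an unbounded coupling matrix. The usual formula $\Phi'\Phi^{-1}$ for the superpotential is then not directly usable, because the regular solution $\Phi\sim r^\beta$ has no bounded inverse. Our main observation is that subtracting $\beta_n/r+\alpha_n$ leaves an integral equation for *bounded* operators, and that this property survives every step. To our knowledge, no exact ladder of this kind has been constructed for the untruncated Coulomb problem.

We use atomic units. Either one nucleus is infinitely heavy or the centre of mass has been separated. In mass-scaled coordinates $x\in\mathbb R^d$, $d=3N$, the Hamiltonian is

$$H=-\frac12\Delta+\sum_p\frac{g_p}{|\Pi_px|},\qquad g:=\sum_p|g_p| .\tag{1}$$

Here $p$ labels the pairs of particles, the $g_p$ are real, and the $\Pi_p$ are orthogonal projectors of rank three. Masses and charges are arbitrary.

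## II. Factorization method for one electron

Consider nuclear charge $Z$ and angular momentum $\ell$. Put $b=\ell+n$, $\Theta_n=(-\partial_r+b/r-Z/b)/\sqrt2$ and $E_n=-Z^2/(2b^2)$. The radial Hamiltonian $H_1$ is the first member of the chain

$$H_n=\Theta_n^*\Theta_n+E_n,\qquad H_{n+1}=\Theta_n\Theta_n^*+E_n .\tag{2}$$

Since $E_n$ is a number, $\Theta_nH_n=H_{n+1}\Theta_n$. Thus $\Theta_n$ annihilates the lowest state of $H_n$ and carries the other states to those of $H_{n+1}$.

If $E_n$ is replaced by a matrix $\hat a_n$, as in [2], one obtains instead

$$\Theta_nH_n-H_{n+1}\Theta_n=[\Theta_n,\hat a_n],\tag{3}$$

and this argument no longer relates the spectra. We therefore require Eq. (2) with numbers $E_n$.

## III. Hyperspherical harmonics and basic estimates

Let $r=|x|$ and $\Omega=x/r$, so that the potential is $W(\Omega)/r$. A *term* is a nonzero closed subspace $\mathfrak h$ of the square-integrable functions of $\Omega$ and the spins, whose projector commutes with $W$ and with the hypermomentum $K$. Any choice of angular momentum, parity, spin and permutation symmetry defines one. We fix a term and denote by $\Sigma$ the bottom of the essential spectrum of $H$ in it.

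The physical hyperspherical harmonics $Y_i$ form an orthonormal basis of $\mathfrak h$. Their finite linear combinations will be called *finite vectors*. Define the diagonal operators

$$\beta_n=K+\frac{d-1}{2}+n-1\ \ge n,\qquad \beta=\beta_1 .\tag{4}$$

Wave functions multiplied by $r^{(d-1)/2}$ belong to $\mathcal H=L^2((0,\infty);\mathfrak h)$. In this space $H$ is the case $n=1$, $U_1=0$ of

$$H_n=-\frac12\partial_r^2+\frac{\beta_n(\beta_n-1)}{2r^2}+\frac Wr+U_n(r).\tag{5}$$

A function of $r\ge0$ is called *admissible* if its values are bounded self-adjoint operators on $\mathfrak h$ and it is real-analytic in operator norm, including at $r=0$. Every $U_n$ will be admissible.

Let $\mathcal Q$ consist of the $u\in\mathcal H$ for which $[u]^2:=\|u'\|^2+\|\beta u/r\|^2$ is finite. Such functions vanish at $r=0$. Let $\mathcal Q_R$ be the subspace of functions vanishing for $r\ge R$, and put $\mathcal Q_c=\bigcup_R\mathcal Q_R$. Finite sums $\sum\chi_i(r)Y_i$ with $\chi_i\in C_c^\infty(0,R)$ are dense in $\mathcal Q_R$. By Rellich's theorem $\mathcal Q_R$ is compactly embedded in $\mathcal H$. We write $q_n$ for the quadratic form of Eq. (5) on $\mathcal Q_c$, and $H_n$ means the self-adjoint operator of its closure. For $n=1$ this is the usual Hamiltonian. For $n>1$, closability and semiboundedness will be proved.

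Three facts are needed. First, apply Hardy's inequality $\|\psi/|\Pi_px|\|\le2\|\nabla\psi\|$ to $u=\chi(r)f$, and use $\inf\int\chi'^2/\int\chi^2r^{-2}=1/4$. Since $\beta(\beta-1)+1/4\le\beta^2$, we get

$$\|Wf\|\le2g\|\beta f\|,\qquad\text{hence}\qquad |W|\le2g\beta .\tag{6}$$

Second, let $\{\,,\}$ denote the anticommutator. The solution of $\{\beta_n,\alpha_n\}=2W$ used in [2] is

$$\alpha_n=2\int_0^1t^{\beta_n}Wt^{\beta_n}\frac{dt}{t},\qquad[\alpha_n]_{ij}=\frac{2W_{ij}}{K_i+K_j+d+2n-3}.\tag{7}$$

It is bounded. Indeed, Eq. (6) gives $|\langle f,\alpha_nf\rangle|\le4g\int_0^1\langle f,\beta_nt^{2\beta_n}f\rangle\,dt/t=2g\|f\|^2$.

Third, for $b=\beta_n$ and $u\in\mathcal Q$,

$$\|(\mp\partial_r+b/r)u\|^2=\|u'\|^2+\langle u,b(b\mp1)r^{-2}u\rangle .\tag{8}$$

Both expressions are equivalent to $[u]^2$, because $\|u/r\|\le2\|u'\|$. The two operators are therefore closed on $\mathcal Q$. They are also *adjoint to each other*. To see this in one channel, suppose that $v$ and $h=v'+bv/r$ are square integrable. Then $v=r^{-b}\int_0^rs^bh\,ds$, since $r^{-b}$ is not square integrable at zero. Hardy's inequality gives $v/r\in L^2$, and so $v'\in L^2$. Summing Eq. (8) over the channels completes the argument.

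## IV. Exact factorization for many-particle Coulomb systems

We seek the ladder operators in the form

$$\Theta_n=\frac{-\partial_r+w_n(r)}{\sqrt2},\qquad w_n=\frac{\beta_n}{r}+\alpha_n+C_n(r),\qquad U_{n+1}=U_n-C_n' ,\tag{9}$$

where $\Theta_n$ is the closure from $\mathcal Q_c$. The operators of [2] correspond to $C_n=0$. For a real trial energy $E$, consider the equation

$$C(r)=r\int_0^1t^{\beta_n}F(rt)\,t^{\beta_n}dt,\qquad F=2U_n-2E-(\alpha_n+C)^2 .\tag{10}$$

**Theorem 1.** *For every Hamiltonian (1) and every term, the following construction can be continued indefinitely.*

*(a) There is a largest $E=E_n$ for which Eq. (10) has a norm-continuous solution on the whole half-line. This solution $C_n$ is unique and admissible.*

*(b) With the definitions (9), the ladder relations (2) hold as identities between self-adjoint operators, with $H_1=H$.*

*(c) $E_n=\inf\sigma(H_n)$. The operator $H_{n+1}$ is unitarily equivalent to the restriction of $H$ to the orthogonal complement of $\ker(H-E_1),\dots,\ker(H-E_n)$.*

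*Consequently $E_1,E_2,\dots$ run through all distinct eigenvalues of $H$ below $\Sigma$ in increasing order. If there are only finitely many, the next $E_n$ equals $\Sigma$.*

We prove this by induction. Assume that steps $1,\dots,n-1$ have been carried out, including the properties of $\Theta_m^*$ established in Step 5. Then $U_n$ is admissible, and $q_n$ is closable and bounded below. Write $b=\beta_n$, $\alpha=\alpha_n$, $U=U_n$, $B=\alpha+C$ and $w=b/r+B$.

*Step 1: the local solution.* Since $\|t^b\|\le1$, Eq. (10) is a Volterra equation with a quadratic nonlinearity in the algebra of bounded operators. Successive approximations and Gronwall's inequality give a unique continuous solution on a maximal interval $[0,R_n(E))$. It is self-adjoint by uniqueness. If $R_n(E)<\infty$, it is unbounded, because a bounded solution has a limit at the endpoint by Eq. (10) and can be continued.

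For analyticity, fix $R_0\in[0,R_n(E))$. The function $\xi(s)=C(Rs)$, $0\le s\le1$, satisfies

$$\xi(s)=Rs\int_0^1t^b\bigl[2U(Rst)-2E-(\alpha+\xi(st))^2\bigr]t^b\,dt .$$

In the Banach space of continuous operator functions on $[0,1]$, this equation is holomorphic in $(R,\xi)$ for complex $R$ near $R_0$. Its derivative in $\xi$ is the identity plus a Volterra operator, which is invertible by the Neumann series. By the implicit function theorem, $C(R)=\xi(1)$ is analytic near $R_0$.

Differentiating the matrix elements of Eq. (10) gives

$$C'+\{b,C\}/r=F,\qquad C(0)=0 .\tag{11}$$

Together with $\{b,\alpha\}=2W$, this yields the following identities of forms on finite vectors:

$$w^2+w'=\frac{b(b-1)}{r^2}+\frac{2W}{r}+2U-2E,\tag{12}$$

$$w^2-w'=\frac{b(b+1)}{r^2}+\frac{2W}{r}+2(U-C')-2E.\tag{13}$$

*Step 2: a variational formula for $w$.* Let $0<\rho<R_n(E)$, and define

$$Q_\rho[u]=\int_0^\rho\Bigl(\|u'\|^2+\Bigl\langle u,\Bigl[\frac{b(b-1)}{r^2}+\frac{2W}{r}+2U-2E\Bigr]u\Bigr\rangle\Bigr)dr .$$

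For a finite vector $f$ put $u_f=(r/\rho)^bf$. For $v\in\mathcal Q_\rho$, Eq. (12) and integration by parts give

$$Q_\rho[u_f+v]=\int_0^\rho\|(-\partial_r+w)(u_f+v)\|^2dr+\langle f,w(\rho)f\rangle .\tag{14}$$

This holds first for smooth finite sums $v$, and then for all $v$ by density.

On $(0,\rho]$ we have $w\ge-M$, where $M=\sup\|B\|$. A solution of $u'=\pm wu$ that lies locally in $\mathcal Q$ therefore satisfies $\pm(\|u(r)\|^2)'\ge-2M\|u(r)\|^2$. Gronwall's inequality has two consequences:

- (A) A solution of $u'=wu$ with $u(\rho)=0$ vanishes on $(0,\rho)$.
- (B) A solution of $u'=-wu$ with $u(0)=0$ vanishes identically.

Suppose that $h\in L^2((0,\rho);\mathfrak h)$ is orthogonal to $(-\partial_r+w)\mathcal Q_\rho$. Since $B$ is bounded, the adjointness proved in Section III shows that $\chi h\in\mathcal Q$ for every smooth cutoff $\chi$ vanishing near $\rho$, and that $h'=-wh$. By (B), $h=0$. The range $(-\partial_r+w)\mathcal Q_\rho$ is thus dense, and Eq. (14) gives

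$$\langle f,w(\rho)f\rangle=\inf_{v\in\mathcal Q_\rho}Q_\rho[u_f+v].\tag{15}$$

*Step 3: the interval of existence.* By Eqs. (6) and (8),

$$q_n[v]\ge c[v]^2-c'\|v\|^2\quad\text{on }\mathcal Q_R,\qquad c>0 .$$

By compactness, the minimum $e_n(R)$ of $q_n[v]/\|v\|^2$ over $\mathcal Q_R$ is attained. We claim that

$$R<R_n(E)\quad\Longleftrightarrow\quad E<e_n(R).\tag{16}$$

If $R<R_n(E)$, apply Eq. (14) with $f=0$ and $\rho=R$ to the minimizer. Its right-hand side is strictly positive by (A), so $e_n(R)>E$.

Conversely, suppose that $E<e_n(R)$ but $R_n(E)\le R$. Combining $E<e_n(R)$ with the lower bound on $q_n$ gives $Q_\rho[v]\ge c_1[v]^2$ on $\mathcal Q_\rho$, with $c_1>0$ independent of $\rho<R_n(E)$. Now use $(-\partial_r+b/r)u_f=0$ and $2\int_0^\rho\langle u_f,Wu_f\rangle\,dr/r=\langle f,\alpha f\rangle$. They give

$$\begin{aligned}Q_\rho[u_f+v]={}&\langle f,(b/\rho+\alpha)f\rangle+2\int_0^\rho\langle u_f,(U-E)u_f\rangle\,dr\\&+4\,\mathrm{Re}\int_0^\rho\langle u_f,(W/r+U-E)v\rangle\,dr+Q_\rho[v].\end{aligned}\tag{17}$$

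Here $\int_0^\rho\|u_f\|^2dr\le R\|f\|^2$, and $\|(W/r+U-E)v\|\le c_2[v]$ by Eq. (6). Take the infimum over $v$ and use Eq. (15). The first term of Eq. (17) cancels the term $b/\rho+\alpha$ of $w(\rho)$, which leaves

$$|\langle f,C(\rho)f\rangle|\le c_3\|f\|^2$$

uniformly in $\rho<R_n(E)$. Thus $C$ is bounded, contrary to Step 1. This proves Eq. (16).

*Step 4: the largest admissible energy.* Put $E_n=\inf\sigma(H_n)$. Since $\mathcal Q_c$ is a form core, $e_n(R)$ decreases to $E_n$ as $R\to\infty$.

The limit is not reached at finite $R$. Otherwise the minimizer $\phi\in\mathcal Q_R$ would be an eigenvector of $H_n$. Then $\Theta_1^*\cdots\Theta_{n-1}^*\phi$ would be a nonzero eigenvector of $H$ vanishing for $r>R$, because each $\Theta_m^*$ is injective and local in $r$. But an eigenfunction of $H$ is real-analytic outside the subspaces $\Pi_px=0$. These have codimension three, so their complement is connected, and the eigenfunction would vanish identically.

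Hence $e_n(R)>E_n$ for all $R$. By Eq. (16), $R_n(E)=\infty$ exactly when $E\le E_n$. This proves (a).

*Step 5: the next Hamiltonian.* Set $E=E_n$. On $\mathcal Q_c$, Eqs. (12) and (13) give

$$q_n[u]-E_n\|u\|^2=\|\Theta_nu\|^2,\qquad q_{n+1}[u]-E_n\|u\|^2=\|\Theta_n^*u\|^2 .\tag{18}$$

In particular, $q_{n+1}$ is closable and bounded below.

Let $v\in D(\Theta_n^*)$, and let $\chi_R$ be a cutoff equal to one on $[0,R]$ and zero beyond $R+1$, with derivative bounded uniformly in $R$. Then

$$\Theta_n^*(\chi_Rv)=\chi_R\Theta_n^*v+\chi_R'v/\sqrt2 .$$

Since $B$ is bounded on $[0,R+1]$, Section III gives $\chi_Rv\in\mathcal Q_c$. Also $\chi_Rv\to v$ in the graph norm. Thus $\mathcal Q_c$ is a core for $\Theta_n^*$, which acts as $(\partial_r+w_n)/\sqrt2$. Closing the two forms in Eq. (18) proves (b).

By (B), $\ker\Theta_n^*=0$. The polar decomposition of $\Theta_n$ therefore supplies a unitary map from $(\ker\Theta_n)^\perp$ onto all of $\mathcal H$. This map takes $\Theta_n^*\Theta_n$ to $\Theta_n\Theta_n^*$, which is the standard commutation formula [12]. Since $\ker\Theta_n=\ker(H_n-E_n)$, statement (c) follows and the induction is complete. ∎

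The ladder is unique in its class. Suppose that $H_n=\Theta^*\Theta+E$, where $\Theta$ has a nonzero kernel and superpotential $\beta_n/r+B$ with $B$ admissible. Then $E=\inf\sigma(H_n)$. The $1/r$ term of Eq. (12) forces $B(0)=\alpha_n$, and the remaining terms give Eq. (10) for $B-\alpha_n$.

The correction is also explicit. Near the origin it is a norm-convergent series $C_n=\sum_{k\ge1}C_{n,k}r^k$. With $C_{n,0}:=\alpha_n$, Eq. (11) gives

$$[C_{n,k}]_{ij}=-\frac{\Bigl[2E_n\delta_{k1}+2k\sum_{m<n}C_{m,k}+\sum_{p=0}^{k-1}C_{n,p}C_{n,k-1-p}\Bigr]_{ij}}{K_i+K_j+d+2n-3+k}.\tag{19}$$

No denominator vanishes, and no logarithms occur. Since $C_n$ is analytic along the whole half-line, Mittag-Leffler summation [13] recovers each matrix element for every $r\ge0$:

$$[C_n(r)]_{ij}=\lim_{\varepsilon\downarrow0}\sum_{k\ge1}\frac{[C_{n,k}]_{ij}\,r^k}{\Gamma(1+\varepsilon k)} .$$

## V. Bound state wave functions and energies

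Each bound state is now obtained from an equation of first order.

**Theorem 2.** *Let $E_n<\Sigma$.*

*(a) The square-integrable solutions of $\phi'=w_n\phi$ that lie locally in $\mathcal Q$ are mapped unitarily onto $\ker(H-E_n)$ by*

$$\Psi=\prod_{m<n}(E_n-E_m)^{-1/2}\;\Theta_1^*\Theta_2^*\cdots\Theta_{n-1}^*\phi .\tag{20}$$

*(b) If the solution of Eq. (10) blows up at a finite radius, then $E>E_n$. If it exists on $[0,R]$ with $R\ge1$, then*

$$E<e_n(R)\le E_n+c\,e^{-2aR}.\tag{21}$$

*Here $a$ is any number with $0<a<\sqrt{2(\Sigma-E_n)}$, and $c$ does not depend on $E$ or $R$.*

By the cutoff argument of Step 5, the solutions in (a) form $\ker\Theta_n=\ker(H_n-E_n)$. For $m<n$, Eq. (2) shows that $(E_n-E_m)^{-1/2}\Theta_m^*$ maps $\ker(H_{m+1}-E_n)$ unitarily onto $\ker(H_m-E_n)$. This proves (a). States of different levels need no further orthogonalization.

In (b) only the bound on $e_n(R)$ remains to be proved. We use Agmon's weight method [14]. For $\phi\in\ker\Theta_n$ and a bounded real Lipschitz function $\chi(r)$, we have $\Theta_n(\chi\phi)=-\chi'\phi/\sqrt2$. Therefore the closed form satisfies

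$$q_n[\chi\phi]-E_n\|\chi\phi\|^2=\tfrac12\|\chi'\phi\|^2 .\tag{22}$$

Choose $\sigma$ with $E_n+a^2/2<\sigma<\Sigma$. By Theorem 1(c), the spectral projector of $H_n$ below $(\sigma+\Sigma)/2$ has finite rank. Hence there is an $R_0$ such that $q_n[u]\ge\sigma\|u\|^2$ whenever $u$ vanishes on $(0,R_0)$.

Take $\chi=\eta\,e^{a\min(r,L)}$, where $\eta$ rises from 0 to 1 on $[R_0,R_0+1]$. Equation (22) bounds $(\sigma-E_n-a^2/2)\|\chi\phi\|^2$ uniformly in $L$, so $e^{ar}\phi\in\mathcal H$. Now let $\chi$ equal 1 on $[0,R-1]$, decrease linearly to zero at $R$, and vanish thereafter. Equation (22) gives Eq. (21) for large $R$. The remaining $R\ge1$ are covered by increasing $c$, since $e_n(R)\le e_n(1)$. ∎

Consecutive steps are also linked algebraically. Let $w_n(r;E)$ denote the superpotential built from Eq. (10) at a trial energy $E$, so that $w_n(r)=w_n(r;E_n)$.

**Theorem 3.** *For $E\ne E_n$ and $0<r<\min\{R_n(E),R_{n+1}(E)\}$,*

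$$w_{n+1}(r;E)=-w_n(r)+2(E-E_n)\bigl[w_n(r)-w_n(r;E)\bigr]^{-1}.\tag{23}$$

This is an operator version of the permutability formula for Darboux transformations [4, 6]. For the proof we first note that Eq. (11) gives $\{b,B\}=2W+r(F-C')$, that is,

$$bBb^{-1}=\bigl[2W+r(F-C')\bigr]b^{-1}-B .\tag{24}$$

By Eq. (6), $B$ preserves the domain $D(\beta)$, and $\beta B\beta^{-1}$ is locally bounded. This justifies all products below when they are taken between finite vectors.

Write $w=w_n(r)$, $y=w_n(r;E)$, $\tilde y=w_{n+1}(r;E)$ and $\epsilon=2(E-E_n)$. Put $D=w-y$ and $S=w+\tilde y$. Equations (12) and (13) give

$$D'=\epsilon-wD-Dy,\qquad S'=Sw-\tilde yS-\epsilon .$$

Hence $X=SD-\epsilon$ satisfies $X'=-\tilde yX-Xy$.

The operator $X\beta^{-1}$ stays bounded as $r\to0$, because $D/r$ and $\{\beta_n,D\}/r$ do so by Eq. (11). Let $B_y$ and $B_{\tilde y}$ be the bounded parts of $y$ and $\tilde y$. Integrating the matrix elements, we obtain

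$$X(r)\beta^{-1}=-r\int_0^1t^{\beta_{n+1}}\bigl[B_{\tilde y}\,X\beta^{-1}+X\beta^{-1}\,\beta B_y\beta^{-1}\bigr](rt)\;t^{\beta_n}dt .$$

Gronwall's inequality gives $X=0$.

Thus $SD=\epsilon$ on $D(\beta)$. Since $S$ is self-adjoint on $D(\beta)$ and $D$ is bounded, the identity extends to all of $\mathfrak h$. Then $S$ is surjective, hence injective, and $D=\epsilon S^{-1}$. This is Eq. (23). ∎

## VI. Applications and conclusions

In applications the basis is finite and the lower levels are known only approximately. Let $P$ project onto the harmonics with $K\le K_{\max}$. Replace $W$ by $PWP$ and $E_1,\dots,E_n$ by real numbers $\tilde E_1,\dots,\tilde E_n$. Equations (9) and (10) then become equations for finite matrices $\tilde C_m$, which we extend by zero to $\mathfrak h$.

**Theorem 4.** *Fix $n$ and $R$, and put $\delta=1/K_{\max}+\max_{m\le n}|\tilde E_m-E_m|$. For small $\delta$, the matrices $\tilde C_1,\dots,\tilde C_n$ exist on $[0,R]$, and*

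$$\sup_{0\le r\le R}\|\tilde C_m(r)-C_m(r)\|=O(\delta),\qquad m\le n .$$

Choose a bounded convex complex neighbourhood $\mathcal O$ of $[0,R]$, symmetric about the real axis, such that $C_1,\dots,C_n$ are holomorphic near its closure. Write Eq. (10) as $C=\mathcal LF$. This equation and Eq. (24) hold on $\mathcal O$ by analytic continuation.

Suppose inductively that $\tilde U_m-PU_mP=O(\delta)$ on $\mathcal O$. Put $B=\alpha_m+C_m$, $b=\beta_m$ and $P^\perp=1-P$. The difference $T=\tilde C_m-PC_mP$ has to solve

$$T=G-\mathcal L\bigl[PBPT+TPBP+T^2\bigr],$$

$$G=\mathcal L\bigl[2(\tilde U_m-PU_mP)-2(\tilde E_m-E_m)P+PBP^\perp BP\bigr].$$

By Eq. (24) and $\|bt^b\|\le1/|\ln t|$, both $\|P^\perp Bt^b\|$ and $\|t^bBP^\perp\|$ are at most $c\min\{1,(K_{\max}|\ln t|)^{-1}\}$. The square of this bound has integral $O(1/K_{\max})$ over $[0,1]$, so $G=O(\delta)$.

In the norm $\sup_{\mathcal O}e^{-\lambda|z|}\|T(z)\|$ we have $\|\mathcal L\|\le1/\lambda$. For fixed large $\lambda$ and small $\delta$, the contraction principle gives a holomorphic solution $T=O(\delta)$. Cauchy's estimate gives $T'=O(\delta)$ on a smaller neighbourhood, which is the induction hypothesis for $m+1$. Finally, $\|P^\perp t^b\|\le t^{K_{\max}}$ in Eq. (10) gives $C_m-PC_mP=O(1/K_{\max})$. ∎

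The energies converge as well. Equation (16) holds equally for the finite system, whose form differs from $q_n$ by $O(\delta)\|u\|^2$ on $P\mathcal Q_R$. The spaces $P\mathcal Q_R$ have dense union in $\mathcal Q_R$. Hence the supremum of the trial energies for which the finite equation is solvable on $[0,R]$ tends to $e_n(R)$ as $\delta\to0$. By Eq. (21), this limit is exponentially close to $E_n$.

The ladder also gives lower bounds. For any admissible $C$ with $C(0)=0$, integration by parts gives

$$q_n[u]=\tfrac12\|(-\partial_r+\beta_n/r+\alpha_n+C)u\|^2+\int_0^\infty\langle u,\hat a_Cu\rangle\,dr,$$

$$\hat a_C=U_n-\tfrac12\bigl[(\alpha_n+C)^2+C'+\{\beta_n,C\}/r\bigr].$$

Since $\hat a_C=E_n$ for $C=C_n$, it follows that

$$E_n=\max_C\ \inf_{r>0}\ \inf_{f}\ \langle f,\hat a_C(r)f\rangle ,\tag{25}$$

where $f$ runs over finite unit vectors. This is a principle of Barta's type [15] that is exact for fermionic and excited states. The choice $n=1$, $C=0$ gives the matrix $\hat a_1=-\alpha_1^2/2$ of [2] and the bound $E_1\ge-\|\alpha_1\|^2/2$.

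We now compare with the energy formula of [2, 3]. Let $b_i$ be the diagonal elements of $\beta_{n+1}$, $n\ge0$, and define

$$[\mathcal A(n)]_{ij}=\gamma_{ij}\frac{2W_{ij}}{b_i+b_j},\qquad\gamma_{ij}=\frac{(b_i+b_j)!}{\sqrt{(2b_i)!\,(2b_j)!}} .\tag{26}$$

That formula states that $E_{n+1}=-\lambda_{n+1}^2/2$, where $\lambda_{n+1}=\inf\sigma(\mathcal A(n))$.

**Theorem 5.** *Suppose that $W$ is not constant, as for every atom with at least two electrons, and that $E_1<0$. Then*

$$E_1<-\tfrac12\lambda_1^2,\qquad|\lambda_{n+1}|\le10\,g\,(n+1)^{-1/4}.$$

*Moreover, the series for $C_1$ does not terminate.*

The space $\mathfrak h$ is infinite-dimensional. Otherwise $W$ would have a real-analytic eigenfunction and would be constant.

Let $f$ have hypermomentum $K$. Then $r^Ke^{-r^2/2}f$ is an eigenfunction of $-\Delta+r^2$. Expand it in products of spherical oscillator states in $\Pi_px$ and oscillator states in the other variables. At fixed total energy $|\Pi_px|^{-2}$ is diagonal, with elements $1/(\ell+\frac12)\le2$. The radial average of $r^{-2}$ is $1/(K+d/2-1)$. Therefore

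$$\|Wf\|\le g\sqrt{2K+d-2}\;\|f\| .\tag{27}$$

For $\kappa>0$ define the isometry $Jf=\sum_if_i\,u_i(r)Y_i$ from $\mathfrak h$ into $\mathcal H$, where

$$u_i=\frac{(2\kappa)^{b_i+1/2}}{\sqrt{(2b_i)!}}\,r^{b_i}e^{-\kappa r}.$$

Direct integration gives $J^*(W/r)J=\kappa\mathcal A(n)$.

Take $\kappa=1$ and split $f$ into components $f_K$ of definite hypermomentum. For a pair $K,K'$, let $b,b'$ be the corresponding values of $\beta_{n+1}$, and put $m=b+b'$ and $k=|b-b'|$. The integral of the two radial functions against $r^{-2}$ is $4\gamma/[m(m-1)]$. Equation (27) then gives

$$\|\mathcal A(n)f\|^2\le\|(W/r)Jf\|^2\le\sum_{K,K'}\frac{8g^2\sqrt{bb'}\,\gamma}{m(m-1)}\,\|f_K\|\,\|f_{K'}\| .$$

The coefficient in this sum is symmetric and at most $4g^2\gamma/b$. Also

$$\gamma^2=\prod_{s=1}^k\Bigl(1-\frac{k}{m+s}\Bigr)\le e^{-k^2/(m+k)},\qquad m+k\le2(b+k),$$

so $\gamma\le e^{-k^2/(8b)}+e^{-k/8}$. It follows that $\sum_{K'}\gamma\le18+\sqrt{8\pi b}\le24\sqrt b$. The norm of a symmetric nonnegative matrix is at most its largest row sum. Hence

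$$\|\mathcal A(n)f\|\le10\,g\,b_0^{-1/4}\|f\|,$$

where $b_0\ge n+1$ is the smallest value of $\beta_{n+1}$ present in $f$. This proves the bound on $\lambda_{n+1}$ and shows that $\mathcal A(n)$ is compact.

In particular $\lambda_1\le0$. If $\lambda_1=0$, the first inequality holds because $E_1<0$. Otherwise let $f$ be a unit eigenvector of $\mathcal A(0)$ for $\lambda_1$, and take $\kappa=-\lambda_1$. By Eq. (8), the energy of $Jf$ is $\kappa^2/2+\kappa\lambda_1=-\lambda_1^2/2$. Thus $E_1\le-\lambda_1^2/2$.

If equality held, $H$ would have a ground state $e^{-\kappa r}h(x)$ with $h$ harmonic on $\mathbb R^d$. The Schrödinger equation would become

$$Wh=-\kappa\Bigl(r\partial_r+\frac{d-1}{2}\Bigr)h .$$

A nonzero homogeneous component of $h$ would then force $W$ to be constant. So the inequality is strict.

Finally, suppose that $C_1$ is a polynomial of degree $k\ge1$. The $r^{2k}$ term of Eq. (11) gives $C_{1,k}^2=0$, which is impossible for a nonzero self-adjoint operator. If $C_1=0$, then $\alpha_1^2=-2E_1>0$. But Eqs. (7) and (27) give $\|\alpha_1f\|=O(K^{-1/2})$ for unit vectors of hypermomentum $K$, a contradiction. ∎

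The earlier formula therefore misses the lowest level even with a complete basis. Its values also tend to zero, whereas the ${}^1S$ term of helium, for example, has infinitely many levels below $\Sigma=-2$ [16]. The correction $C_n$ cannot be dropped.

In conclusion, every Coulomb system of the form (1) has an exact ladder structure. It starts with the matrices $\beta_n$ and $\alpha_n$ of [2], is completed by Eq. (10) or (19), and yields every energy and wave function below the continuum. The energies are fixed by a quantization condition, not by a closed formula. Levels embedded in the continuum and models with several clamped nuclei are not covered, and no numerical calculations are reported here.
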